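\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{remark}[definition]{Remark}

\newcommand\bproof{\noindent{\it Proof. }}
\newcommand\eproof{\hspace*{\fill}$\Box$\par\vspace{3mm}}
\def\cA{{\mathcal A}}\def\cB{{\mathcal B}}\def\cC{{\mathcal C}}
\def\cD{{\mathcal D}}\def\cE{{\mathcal E}}\def\cJ{{\mathcal J}}
\def\cM{{\mathcal M}}\def\cO{{\mathcal O}}
\def\bbZ{{\mathbb Z}}\def\bbF{{\mathbb F}}
\def\la{\lambda}\def\lan{\langle}\def\ran{\rangle}
\def\supp{\mathop{\rm supp}}\def\opp{{\rm opp}}
\def\SU{{\mathit{SU}}}

\title{{\bf Products of modular invariants\\ and their subfactor realisation}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
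\maketitle

\begin{abstract}
Evans and Pinto proved that the product of two modular invariants realised by braided subfactors is a sum of normalised invariants realised in the same way. We strengthen this to an equivalence: up to a scalar and a rank one tensor factor, every such sum is a product of two normalised realised invariants. For doubles of finite groups no scalar is needed. We then answer, in the negative, the question whether all normalised modular invariants form a fusion rule algebra. For the double of a 2-group we find two type I invariants, each realised by a subfactor for some braided system with the given $S$ and $T$, whose product has no normalised invariant inside its support. For a model built from $\SU(2)$ at level 4 we find a normalised $Z$ such that $ZZ^t$ is not even a complex linear combination of normalised invariants.
\end{abstract}

{\footnotesize\tableofcontents}

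\section{Introduction}

The torus partition function of a rational conformal field theory is a sesquilinear form $\sum Z_{\la,\mu}\chi_\la\chi_\mu^*$ in the characters of the chiral algebra. The matrix $Z$ has non-negative integer entries and commutes with the modular matrices $S$ and $T$. We call any non-zero matrix with these two properties a modular invariant, and we call it normalised when $Z_{0,0}=1$. Suppose that $S$ and $T$ come from a braided system of endomorphisms of a type III factor $N$. Then $\alpha$-induction attaches a modular invariant to each braided inclusion $N\subset M$ \cite{BEK}. In the terminology of Evans and Pinto \cite{EP} these are the sufferable invariants.

A product $Z_aZ_b^t$ of normalised invariants is a modular invariant, but as a rule it is not normalised. Kreuzer and Schellekens \cite{KS} noted that for simple current invariants it is a multiple of a normalised one, and warned that products of exceptional invariants might have no physical meaning. Examples such as $Z_{E_7}^2=Z_{D_{10}}+Z_{E_7}$ suggested a fusion rule algebra of modular invariants \cite{E}. The main theorem of \cite{EP}, which uses the product of Frobenius algebras \cite{FRS}, establishes
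\begin{equation}\label{fusion}
Z_aZ_b^t=\sum_c n_{ab}^c\,Z_c,\qquad n_{ab}^c=0,1,2,\dots,
\end{equation}
with normalised sufferable $Z_c$, whenever $Z_a$ and $Z_b$ are sufferable. Kawahigashi \cite{Ka} extended this to rectangular matrices, and Huston, Burnell, Jones and Penneys \cite{HBJP} gave a procedure for finding the summands. The rules have been computed for generic $\SU(N)$ models by Edie-Michell and Gannon \cite{EMG}. The ring of module categories that underlies them has been analysed by Nikshych \cite{N} and by Chinburg and Nikshych \cite{CN}.

All this work starts from two factors realised over one and the same system, and two problems remain. One is to determine which sums can stand on the right of Eq.~(\ref{fusion}). The other was raised in \cite[Sect.~1]{EP} and \cite[Sect.~2]{EP2}: do all modular invariants, or at least all products of normalised ones, decompose into normalised ones? A positive answer for products would free Eq.~(\ref{fusion}) from the hypothesis of sufferability.

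For the first problem we prove a converse of the Evans--Pinto theorem, valid for every braided system (Theorem \ref{converse}). A modular invariant $Y$ has a sufferable multiple if and only if a multiple of $Y\otimes rr^t$ is a product of two normalised sufferable invariants, where $rr^t$ is a normalised sufferable rank one invariant of an auxiliary system. So any sufferable invariants can occur together in a product, in any prescribed proportions. For quantum doubles of finite groups the equivalence holds without passing to multiples.

The second problem has a negative answer. An indecomposable invariant with $Z_{0,0}=2$ exists already for the quantum $S_3$ double (Proposition \ref{s3}). Products are more delicate, and we show that two natural ways of rescuing Eq.~(\ref{fusion}) both fail.

One might replace sufferability by numerical conditions, such as the existence of a nimrep. Theorem \ref{twosystems} gives two type I invariants of a quantum double, each sufferable for some system with the given $S$ and $T$, such that no normalised invariant is supported inside their product. Hence no condition on $(S,T,Z)$ which holds for all sufferable invariants can suffice. Our starting point here is Davydov's discovery \cite{D2} that charge conjugation need not be sufferable; see also \cite{MS} for the information that $S$ and $T$ forget. We apply charge conjugation to just one tensor factor. Along the way we find that charge conjugation can even be nimless.

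One might instead allow arbitrary complex coefficients. Theorem \ref{span} gives a sufferable $Z_a$ and a normalised $Z_b$ for which both $Z_aZ_b^t$ and $Z_bZ_b^t$ lie outside the span of all normalised invariants. So the normalised invariants need not span an algebra. The construction borrows formal weight enumerators from the theory of self-dual codes \cite{NRS}.

Sect.~\ref{pre} collects the known results that we use. The converse theorem is proved in Sect.~\ref{conv}. Sect.~\ref{doubles} treats the quantum doubles, and Sect.~\ref{level4} the model built from $\SU(2)$ at level 4.

\section{Preliminaries}\label{pre}

\subsection{Coupling matrices and braided subfactors}

By a {\it system} we mean a finite, non-degenerately braided system of endomorphisms of a type III factor. Every unitary modular tensor category arises in this way \cite{HY}. For a system $\cC$, let $V_\cC$ be the complex vector space with the primary fields as orthonormal basis. We write $0$ for the vacuum, $d_\la=S_{0,\la}/S_{0,0}$, and $\lan x,y\ran=x^ty$. We take $T$ to be the diagonal matrix of statistics phases, without the usual scalar factor. The product of systems is written $\cC\boxtimes\cD$. The system $\cC^\opp$ has the opposite braiding, and its modular data are $\bar S,\bar T$.

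\begin{definition}
A coupling matrix $W:V_\cC\to V_\cD$ is a non-zero matrix of non-negative integers with $SW=WS$ and $TW=WT$. It is normalised if $W_{0,0}=1$. If $\cC$ is trivial we call it an invariant vector of $\cD$.
\end{definition}

A coupling matrix is the same thing as an invariant vector of $\cD\boxtimes\cC^\opp$. The vacuum entry $x_0=\sum S_{0,\la}x_\la$ of an invariant vector is positive. We call an invariant vector, or a coupling matrix, {\it sufferable} if it is a sum of sectors of Lagrangian Q-systems, that is, irreducible local Q-systems whose extended system is trivial. Each summand is normalised. For $\cC=\cD$ these are exactly the matrices produced by braided inclusions \cite{KR,BKL}.

Transposes and tensor products of sufferable matrices are sufferable. The branching matrix $b:V_\cC\to V_{\cC^{\rm ext}}$ of a local extension is normalised and sufferable, and $b^tb$ is the type I invariant of the extension. Our point of departure is the following result, which is \cite[Theorem 3.6]{EP} for modular invariants of one system and is due to Kawahigashi \cite{Ka} in general.

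\begin{theorem}\label{EP}
A product of sufferable coupling matrices is sufferable.
\end{theorem}

A {\it nimrep} is a representation $\la\mapsto G_\la$ of the fusion rules by non-negative integer matrices, with $G_0=1$ and $G_{\bar\la}=G_\la^t$. It matches $Z$ if the character $\la\mapsto S_{\la,\mu}/S_{0,\mu}$ occurs in it exactly $Z_{\mu,\mu}$ times, for every $\mu$. As in \cite{EP}, $Z$ is {\it nimble} if it has a matching nimrep and {\it nimless} otherwise. Sufferable invariants are nimble.

\subsection{Simple currents, rigid vectors and orbifolds}

For a simple current $J$ we have $S_{J\la,\mu}=\varphi_J(\mu)S_{\la,\mu}$ with roots of unity $\varphi_J(\mu)$. We regard $\varphi_J$ as a diagonal matrix and write $N_J$ for the permutation $\la\mapsto J\la$. A field $\mu$ is {\it neutral} for $J$ if $\varphi_J(\mu)=1$, and {\it charged} otherwise. The next lemma is due to Gannon \cite[Lemma 3.1]{G}.

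\begin{lemma}\label{current}
Let $x$ be a normalised invariant vector and $J$ a simple current. Then $x_J\in\{0,1\}$. Moreover $x_J=1$ if and only if $\varphi_Jx=x$, and then $N_Jx=x$. The currents with $x_J=1$ form a group. If all fields are simple currents, then $x$ is the indicator function of a subgroup $L$ with $L=L^\perp$.
\end{lemma}
\bproof
We have $x_{J\la}=\sum_\mu\varphi_J(\mu)S_{\la,\mu}x_\mu$. For $\la=0$ this is an average of roots of unity with respect to the probability weights $S_{0,\mu}x_\mu$. So $x_J\le1$, with equality exactly when $\varphi_J=1$ on $\supp x$. The rest follows from the same formula and $\varphi_{JK}=\varphi_J\varphi_K$.
\eproof

Call a normalised invariant vector $u$ {\it rigid} if its multiples are the only vectors $v$ for which both $v$ and $Sv$ are supported in $\supp u$. Rigidity is preserved by passing to the opposite system, and by permutations of the fields which fix $0$, $S$ and $T$.

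\begin{lemma}\label{rigid}
(i) The identity matrix is a rigid vector of $\cC\boxtimes\cC^\opp$.\\
(ii) Let $u\in V_\cE$ be rigid and let $x\in V_\cE\otimes V_\cD$. Suppose that $x$ and $(S\otimes S)x$ vanish whenever the first index is outside $\supp u$. Then $x=u\otimes x'$ for some $x'$. In particular, tensor products of rigid vectors are rigid.
\end{lemma}
\bproof
(i) If $SD=D'S$ with $D,D'$ diagonal, then $S_{0,\mu}D_{\mu,\mu}=D'_{0,0}S_{0,\mu}$, so $D$ is a scalar.

(ii) The vector $(S\otimes1)x=(1\otimes S^{-1})(S\otimes S)x$ satisfies the same support condition. Hence each slice $x_{\cdot,\mu}$ is a multiple of $u$.
\eproof

Let $\cO$ be an orbifold of $\cD$ by a finite group $G$. Thus $\cO$ contains the representations of $G$, and $\cD$ is its local extension by the regular representation \cite{Mu,DGNO}. The branching matrix $b:V_\cO\to V_\cD$ vanishes on the twisted sectors. The untwisted fields are pairs $(O,\pi)$, where $O$ is a $G$-orbit of fields of $\cD$ and $\pi$ is an irreducible projective representation of its stabiliser, with a cocycle determined by $O$. We have
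\begin{equation}\label{orb}
b(O,\pi)=\dim\pi\sum_{\la\in O}\la,\qquad bb^t=\sum_{g\in G}g .
\end{equation}
The second formula follows from the first, because $\sum_\pi(\dim\pi)^2$ is the order of the stabiliser. In particular $b$ sends the vacuum to the vacuum. The orbifold of $\cC^{\boxtimes n}$ by a group of permutations of the factors always exists \cite{GJ}.

A simple current extension by a group $\cJ$ is the case $G=\widehat\cJ$. Here $b\la=0$ unless $\la$ is neutral for all of $\cJ$. For neutral $\la$,
\begin{equation}\label{sc}
b^tb\,\la=\sum_{J\in\cJ}J\la,\qquad \sum_\mu b_{\mu,\la}d_\mu=d_\la .
\end{equation}
A neutral simple current $K$ gives a simple current $bK$ of the extension, and $b$ intertwines $N_K,\varphi_K$ with $N_{bK},\varphi_{bK}$.

\subsection{Quantum doubles of finite groups}

The fields of the quantum double $D(G)$ are the conjugacy classes of pairs $(g,\sigma)$, where $\sigma$ is an irreducible character of the centraliser of $g$ \cite{CGR}. Charge conjugation $C=S^2$ sends $(g,\sigma)$ to $(g^{-1},\bar\sigma)$. We have $D(G)\boxtimes D(G')=D(G\times G')$, and we identify $D(G)^\opp$ with $D(G)$ by $(g,\sigma)\mapsto(g,\bar\sigma)$.

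A vector $x$ is determined by the function $x(g,h)=\sum_\sigma x_{(g,\sigma)}\sigma(h)$ on commuting pairs, and $S$ exchanges the two arguments up to an inversion. By Ostrik \cite{O} and Davydov \cite{D1}, the normalised sufferable vectors are the $\ell(K,\psi)$, for subgroups $K\le G$ and classes $\psi\in H^2(K,S^1)$, where
\begin{equation}\label{ell}
\ell(K,\psi)(g,h)=\sum_{xK\in(G/K)^{g,h}}\epsilon_\psi(x^{-1}gx,x^{-1}hx),
\qquad\epsilon_\psi(g,h)=\frac{\psi(g,h)}{\psi(h,g)} .
\end{equation}
The sum is over the cosets fixed by $g$ and $h$. We omit $\psi$ when it is trivial.

The vector $\ell(1)=\sum_\sigma\dim\sigma\,(1,\sigma)$ is rigid, since a function supported both on $g=1$ and on $h=1$ is supported at one point. It satisfies $\lan\ell(1),\ell(G)\ran=1$. Applying Eq.~(\ref{ell}) to the graph of a homomorphism $f:G\to G'$, we see that the pull-back $(f^*x)(g,h)=x(fg,fh)$ is a normalised sufferable coupling matrix.

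\section{A converse to the fusion of sufferable invariants}\label{conv}

\begin{theorem}\label{converse}
Let $Y$ be a modular invariant of a system $\cC$.\\
(i) Some positive multiple of $Y$ is sufferable if and only if there are a system $\cE$, a normalised sufferable vector $r$ of $\cE$, an integer $m\ge1$ and normalised sufferable modular invariants $Z_a,Z_b$ of $\cC\boxtimes\cE$ such that
\begin{equation}\label{stab}
Z_aZ_b^t=m\,Y\otimes rr^t .
\end{equation}
(ii) Let $\cC=D(G)$. Then $Y$ is sufferable if and only if Eq.~(\ref{stab}) can be satisfied with $m=1$, $\cE=D(\Lambda)$ for a finite group $\Lambda$, and $r=\ell(1)$.
\end{theorem}

\bproof
Assume Eq.~(\ref{stab}). For every sufferable vector $s$ of $\cE$, Theorem \ref{EP} shows that
$$(1\otimes s^t)Z_aZ_b^t(1\otimes s)=m\lan r,s\ran^2\,Y$$
is sufferable. Take $s=r$ in (i) and $s=\ell(\Lambda)$ in (ii).

For the converse we may assume that $Y$ itself is sufferable. Regard it as a vector $y=\ell_1+\dots+\ell_k$ of $\cD=\cC\boxtimes\cC^\opp$, with each $\ell_i$ normalised and sufferable. It is enough to find a normalised sufferable coupling matrix $W:V_\cE\to V_\cD$ and a normalised sufferable vector $z$ of $\cE$ with $Wz=my$. Indeed, for any normalised sufferable $r$, such as $r=z$, the matrices
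$$(Z_a)_{(\la,\alpha),(\mu,\beta)}=W_{(\la,\mu),\beta}\,r_\alpha,\qquad Z_b=1\otimes rz^t$$
are then normalised and sufferable, and they satisfy Eq.~(\ref{stab}).

(i) Let $e\in V_\cD$ be the identity matrix. Put
$$t_i=\lan e,\ell_i\ran\ge1,\qquad n=\sum_it_i,\qquad m=\prod_it_i^{\,t_i}.$$
Let $\cE$ be the orbifold of $\cD^{\boxtimes n}$ by cyclic permutations, with branching matrix $b$, and set
$$z=b^t\big(\ell_1^{\otimes t_1}\otimes\dots\otimes\ell_k^{\otimes t_k}\big),\qquad
W=\big(1\otimes e^t\otimes\dots\otimes e^t\big)\,b .$$
Both are normalised, and both are sufferable by Theorem \ref{EP}. By Eq.~(\ref{orb}), $Wz$ is a sum over the $n$ cyclic permutations. Exactly $t_i$ of them bring a factor of the $i$-th block to the first place, and each of these contributes $(m/t_i)\ell_i$. So $Wz=my$.

(ii) Put $\Gamma=G\times G$ and write $\ell_i=\ell(K_i,\psi_i)$. Let
$$\Omega=\bigsqcup_i\Gamma/K_i,\qquad K=\prod_iK_i,\qquad\Lambda=K^\Omega\rtimes{\rm Sym}(\Omega),$$
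and let $\psi$ be the product of the $\psi_i$, a cocycle on $K$. Choose a representative $x_\omega$ of each coset $\omega\in\Omega$. For $\omega\in\Gamma/K_i$ write $gx_\omega=x_{g\omega}\,\kappa(g,\omega)$ with $\kappa(g,\omega)\in K_i\le K$. Together with the action on $\Omega$, these elements define the usual homomorphism $f:\Gamma\to\Lambda$ into the wreath product.

The stabiliser $\Lambda_0$ of a point of $\Omega$ projects onto the copy of $K$ at that point. Pull $\psi$ back to $\Lambda_0$ and put $z=\ell(\Lambda_0,\psi)$. Use coset representatives from ${\rm Sym}(\Omega)$ in Eq.~(\ref{ell}). This gives
$$z(fg,fh)=\sum_{\omega\in\Omega^{g,h}}\epsilon_\psi\big(\kappa(g,\omega),\kappa(h,\omega)\big)=y(g,h).$$
So $W=f^*$ satisfies $Wz=y$.
\eproof

We do not know whether $m=1$ can be achieved for every sufferable $Y$ of every system.

\section{Products of quantum double modular invariants}\label{doubles}

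\subsection{The quantum $S_3$ double}

We use the list of the 48 normalised invariants in \cite[Sect.~6.2]{EP}, and its notation. In particular $Z_1$ is the identity, $Z_{42}=Z_{24}^t$, and
\begin{align*}
Z_{24}&=(\chi_0+\chi_1+2\chi_2)(\chi_0+\chi_2+\chi_6)^*,\\
Z_{(22)}&=|\chi_0+\chi_2|^2+|\chi_1+\chi_2|^2+|\chi_6|^2+|\chi_7|^2 .
\end{align*}

\begin{proposition}\label{s3}
The matrix $Y=Z_1+Z_{24}+Z_{42}-Z_{(22)}$ is a modular invariant with $Y_{0,0}=2$. It is not a non-negative linear combination of normalised invariants.
\end{proposition}
\bproof
The entries of $Y$ are non-negative by inspection. Each of the 48 normalised invariants satisfies
$$Z_{0,6}+Z_{6,0}-Z_{6,6}+\tfrac12Z_{4,4}\le Z_{0,0}.$$
Indeed, for the invariants $Z_{ij}=s_is_j^*$ of the list we have $Z_{4,4}=0$, and $Z_{6,6}=Z_{6,0}Z_{0,6}$ with both factors in $\{0,1\}$. For all the others $Z_{0,6}=Z_{6,0}=0$ and $Z_{4,4}\le2$. For $Y$ the left hand side is $5/2$.
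\eproof

\subsection{A group of order 512}

For $s,s'\in\bbF_2^3$ put $\beta(s,s')=(s_2s_3',\,s_3s_1',\,s_1s_2')$. Let $H$ be the set $\bbF_2^3\times\bbZ_4^3$ with the product
$$(s,m)(s',m')=\big(s+s',\ m+m'+2\beta(s,s')\big).$$
Reducing $m$ modulo 2 gives a homomorphism $\pi$ onto $A=\bbF_2^3\oplus\bbF_2^3$, whose kernel is central of exponent 2. Put $A_0=0\oplus\bbF_2^3$. Its preimage $\bbZ_4^3$ is central. We regard the characters $\chi$ of $A$, which are all real, as characters of $H$.

From now on $G=H\times H\times A$. Let $e$ be the identity matrix of $D(H)$, that is,
$$e=\ell(\Delta(H))=\sum_{(h,\sigma)}(h,\sigma)\otimes(h,\bar\sigma)\in V_{D(H\times H)} .$$
The automorphism $(h_1,h_2,a)\mapsto(h_1,h_2,a+\pi h_1)$ of $G$ carries $\Delta(H)\times0$ to $K=\{(h,h,\pi h):h\in H\}$. It therefore carries $e\otimes\sum_\chi(0,\chi)$ to
$$\ell(K)=\sum_{(h,\sigma),\,\chi}(h,\sigma\chi)\otimes(h,\bar\sigma)\otimes(\pi h,\chi).$$
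The involution $P=1\otimes C\otimes1$ permutes the fields of $D(G)$, fixes the vacuum and commutes with $S$ and $T$. Hence $z=P\ell(K)$ is a normalised invariant vector, and it is rigid by Lemma \ref{rigid}. The vector $y=(e^t\otimes1)z$ is an invariant vector of $D(A)$, with entries
\begin{equation}\label{y}
y_{(a,\chi)}=\#\big\{(h,\sigma):\ \pi h=a,\ \ (h^{-1},\sigma)=(h,\bar\sigma\chi)\hbox{ as fields of }D(H)\big\}.
\end{equation}

\begin{lemma}\label{nosub}
No subgroup $B$ of $A$ has both of the following properties:\\
(a) $y_{(0,\chi)}\ne0$ for every character $\chi$ which is trivial on $B$;\\
(b) $\sum_\chi y_{(a,\chi)}\ne0$ for every $a\in B$.
\end{lemma}
\bproof
Suppose that $B$ has both. Let $\chi$ be trivial on $B+A_0$. By (a) and Eq.~(\ref{y}), some irreducible character $\sigma$ of $H$ satisfies $\sigma=\bar\sigma\chi$. Since $\chi$ is trivial on the central subgroup $\bbZ_4^3$, this subgroup acts in $\sigma$ by real scalars. So $2\bbZ_4^3=\ker\pi$ acts trivially. Thus $\sigma$ is a character of $A$, hence real, and $\chi=1$.

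This shows that $B+A_0=A$. Consequently $B$ contains the graph of a linear map $f:\bbF_2^3\to\bbF_2^3$.

Let $h=(s,m)$ and $h'=(s',m')$. With $\times$ denoting the vector product,
$$h^2=\big(0,\,2(m+\beta(s,s))\big),\qquad[h,h']=\big(0,\,2\,s\times s'\big).$$
If $h$ is conjugate to $h^{-1}$, then $m+\beta(s,s)\equiv s\times s'$ modulo 2 for some $s'$. Taking the scalar product with $s$ gives $s\cdot m\equiv s_1s_2s_3$. By (b) and Eq.~(\ref{y}), every element of $B$ is the image of such an $h$. Therefore
$$s\cdot f(s)=s_1s_2s_3\qquad\hbox{for all }s\in\bbF_2^3 .$$
Sum over $s$ in $\bbF_2$. The left hand side has degree at most 2, so its sum is 0. The right hand side has sum 1.
\eproof

\begin{lemma}\label{ylemma}
(i) No normalised invariant vector of $D(A)$ is supported in $\supp y$.\\
(ii) No positive multiple of $\sum_\chi y_{(0,\chi)}\,\chi$ is a permutation character of $A$.
\end{lemma}
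\bproof
(i) By Lemma \ref{current}, such a vector is the indicator function of a subgroup $L=L^\perp$ of $A\times\widehat A$. Let $B$ be the projection of $L$ to $A$. Then (b) holds. If $\chi$ is trivial on $B$, then $(0,\chi)\in L^\perp=L$, so (a) holds as well. This contradicts Lemma \ref{nosub}.

(ii) Suppose that an $A$-set has such a character, and let $B$ be the stabiliser of a point. Every character trivial on $B$ occurs in the permutation representation, which gives (a). Each $a\in B$ has a fixed point, so $\sum_\chi y_{(0,\chi)}\chi(a)>0$. The equation $Sy=y$ reads
$$y_{(a,\chi)}=|A|^{-1}\sum_{a',\chi'}\chi(a')\,\chi'(a)\,y_{(a',\chi')}.$$
Summing over $\chi$ gives $\sum_\chi y_{(a,\chi)}=\sum_\chi y_{(0,\chi)}\chi(a)$. So (b) holds, again a contradiction.
\eproof

\subsection{Two systems with the same modular data}

Relabelling the sectors of $D(G)$ by $P$ gives a second braided system with exactly the same matrices $S$ and $T$. A matrix $Z$ is sufferable for the second system precisely when $PZP$ is sufferable for the first.

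\begin{theorem}\label{twosystems}
The modular data of $D(G)$ have normalised invariants $Z_a,Z_b,Z_c$ with the following properties.\\
(i) $Z_a$ is sufferable for the first system, and $Z_b,Z_c$ are sufferable for the second. Both $Z_a$ and $Z_b$ are of type I.\\
(ii) No normalised modular invariant is supported inside the support of $Z_aZ_b^t$ or of $Z_aZ_c^t$. In particular, neither product is a non-negative linear combination of normalised invariants.\\
(iii) Every positive integer multiple of $Z_aZ_c^t$ is nimless.
\end{theorem}

\bproof
Let $r=\ell(1)\in V_{D(G)}$ and put
$$Z_a=ee^t\otimes1,\qquad Z_b=zz^t,\qquad Z_c=rz^t .$$
The matrices $Z_a$ and $PZ_bP=\ell(K)\ell(K)^t$ are the type I invariants of the local Q-systems with sectors $e\otimes0$ and $\ell(K)$. Since $Pr=r$, we also have $PZ_cP=r\,\ell(K)^t$. This proves (i).

The products are
$$Z_aZ_b^t=(e\otimes y)\,z^t,\qquad Z_aZ_c^t=(e\otimes y)\,r^t .$$
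The vectors $e$, $z$ and $r$ are rigid. By Lemma \ref{rigid}, a normalised invariant supported inside one of the products has the form $(e\otimes y')z^t$ or $(e\otimes y')r^t$. Here $y'$ is a normalised invariant vector supported in $\supp y$. Lemma \ref{ylemma}(i) excludes this, which proves (ii).

The only non-zero diagonal entries of $Z_aZ_c^t$ are at the fields $(1,\sigma)\otimes(1,\bar\sigma)\otimes(0,\chi)$, and they equal $(\dim\sigma)^2y_{(0,\chi)}$. Suppose that a nimrep matches $mZ_aZ_c^t$. The simple currents $J_a=0\otimes0\otimes(a,1)$ form a copy of $A$. They act by orthogonal matrices of non-negative integers, that is, by permutations. The trace of $G_{J_a}$ is $m|H|\sum_\chi y_{(0,\chi)}\chi(a)$. This contradicts Lemma \ref{ylemma}(ii).
\eproof

\begin{corollary}
Consider any property of triples $(S,T,Z)$ which holds whenever $Z$ is a normalised sufferable invariant of a system with modular data $S,T$. There are two normalised invariants with this property whose product is not a sum of normalised invariants.
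\end{corollary}

The same vector $y$ shows that the failure of charge conjugation to be sufferable \cite{D2} can be visible already at the level of nimreps.

\begin{proposition}
Let $\widetilde H=\{(h,m)\in H\times\bbZ_4^6:\pi h=m\bmod2\}$. The charge conjugation invariant of $D(\widetilde H)$ is nimless.
\end{proposition}
\bproof
The group $H\times\bbZ_4^6$ is generated by $\widetilde H$ and the central subgroup $\bbZ_4^6$. So the irreducible characters of $\widetilde H$ are the restrictions of the characters $\sigma\otimes\gamma$, and each arises from exactly $|A|$ pairs $(\sigma\chi,\gamma\chi)$. The restriction is real if and only if $\sigma=\bar\sigma\chi$ for $\chi=\gamma^2$. The central subgroup $2\bbZ_4^6\simeq A$ acts in it by this $\chi$. Every $\chi$ has $|A|$ square roots $\gamma$. By Eq.~(\ref{y}), the number of real irreducible characters in which $A$ acts by $\chi$ is therefore $y_{(0,\chi)}/|\ker\pi|$.

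If $(h,m)$ is conjugate to its inverse, then $2m=0$ and so $h\in\ker\pi$. Hence the self-conjugate fields are the pairs consisting of an element of the central subgroup $\ker\pi\times2\bbZ_4^6$ and a real irreducible character. In a nimrep matching $C$, the currents $(a,1)$ with $a\in2\bbZ_4^6$ would act by permutations, with character proportional to $\sum_\chi y_{(0,\chi)}\chi$. This contradicts Lemma \ref{ylemma}(ii).
\eproof

\section{The linear span of the normalised invariants}\label{level4}

Arguments with supports say nothing about linear combinations with signs. In this section we find a linear equation which holds for all normalised invariants of a certain system and fails for two products.

\subsection{A formal weight enumerator for $\SU(2)$ at level 4}

Let $\cB$ be the $\SU(2)$ system at level 4, with fields $t_0,\dots,t_4$. Its modular data are
$$S_{i,j}=\frac1{\sqrt3}\sin\frac{(i+1)(j+1)\pi}6,\qquad
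T={\rm diag}(1,\zeta,e^{2\pi i/3},-\zeta,1),$$
where $\zeta=e^{\pi i/4}$. We use the orthogonal basis
$$p=t_0+t_4,\quad q=t_2,\quad u=t_0-t_4,\quad v=t_1+t_3,\quad w=t_1-t_3 ,$$
in which
\begin{align*}
S:(p,q,u,v,w)&\mapsto\Big(\frac{p+2q}{\sqrt3},\ \frac{p-q}{\sqrt3},\ v,\ u,\ w\Big),\\
T:(p,q,u,v,w)&\mapsto\big(p,\ e^{2\pi i/3}q,\ u,\ \zeta w,\ \zeta v\big).
\end{align*}
Let $S$ and $T$ act on polynomials in $t_0,\dots,t_4$. The polynomials
$$\phi_4=p^4+8pq^3,\qquad\phi_6=p^6-20p^3q^3-8q^6$$
are familiar from Gleason's theorem on ternary codes \cite{NRS}. Both are fixed by $T$, while $S\phi_4=\phi_4$ and $S\phi_6=-\phi_6$. Hence the following two polynomials are invariant:
\begin{align*}
\xi&=(\phi_4^3-\phi_6^2)/64=p^9q^3-3p^6q^6+3p^3q^9-q^{12},\\
\eta&=\phi_4^3-2\xi=p^{12}+22p^9q^3+198p^6q^6+506p^3q^9+2q^{12}.
\end{align*}

Put $(U_1,U_2,U_3)=(u^4,v^4,-w^4)$. Then $S$ exchanges $U_1,U_2$ and fixes $U_3$ and $(uvw)^2$. Similarly $T$ exchanges $U_2,U_3$, fixes $U_1$ and negates $(uvw)^2$. So we have the further invariant polynomials
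\begin{align*}
\tau_k&=\tfrac12\big(\phi_4^k+U_1^k+U_2^k+U_3^k\big)\quad(k=1,2),\qquad F_0=\phi_4\tau_1\tau_2^2,\\
F_1&=\phi_6\,(uvw)^2\,(U_1-U_2)(U_1-U_3)(U_2-U_3).
\end{align*}
Both $F_0$ and $F_1$ have degree 24.

\begin{lemma}\label{poly}
For large $N$, the invariant polynomial $F=F_0\eta^N+F_1\xi^N$, of degree $n=24+12N$, has non-negative integer coefficients in $t_0,\dots,t_4$, and the coefficient of $t_0^n$ is 1. Written in $p,q,u,v,w$, it contains a monomial $p^iq^ju^{10}v^6w^2$.
\end{lemma}

\bproof
Split $\tau_k=\tau_k'+\tau_k''$, where
$$\tau_k'=\tfrac12(\phi_4^k+u^{4k}),\qquad\tau_k''=\tfrac12\big(v^{4k}+(-1)^kw^{4k}\big).$$
Both parts have non-negative integer coefficients in the $t_i$. The polynomial $\tau_k''$ contains every monomial in $t_1,t_3$ of degree $4k$ whose $t_3$-exponent is congruent to $k$ modulo 2. The polynomial $\tau_k'$ contains every monomial in $t_0^2,t_4^2$ of degree $4k$, as well as the monomials of $p^{4k-3}q^3$. It follows that each of $\phi_4\tau_1'$, $\phi_4\tau_2'$ and $\phi_4\tau_1'\tau_2'$ contains every monomial in $t_0,t_2,t_4$ of its degree whose $t_2$-exponent is 0, 3 or 6.

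Now write
$$F_1=\phi_6\,u^2\,(t_1^2-t_3^2)^2\,(v^4+w^4)\,\big(u^8-(v^4-w^4)u^4-(t_1^2-t_3^2)^4\big).$$
Each monomial of $F_1$ has $t_2$-exponent 0, 3 or 6. Its degree $d$ in $t_1,t_3$ is 8, 12 or 16, and its $t_3$-exponent is congruent to $d/4$ modulo 2. According to the value of $d$, it occurs in the term
$$(\phi_4\tau_1'\tau_2')\,\tau_2'',\qquad(\phi_4\tau_2')\,\tau_1''\tau_2''\qquad\hbox{or}\qquad(\phi_4\tau_1')\,(\tau_2'')^2$$
of $F_0$.

Write $f\preceq g$ if each coefficient of $f$ in the $t_i$ is bounded in absolute value by the corresponding coefficient of $g$. This relation is preserved by products. We have shown that $F_1\preceq2^NF_0$ for large $N$, and clearly $2\xi\preceq\eta$. Hence $F_1\xi^N\preceq F_0\eta^N$, so the coefficients of $F$ are non-negative. The monomial $t_0^n$ has coefficient 1 in $F_0\eta^N$ and does not occur in $F_1\xi^N$.

Finally, all exponents of $u,v,w$ in $F_0\eta^N$ are divisible by 4, whereas the coefficient of $u^{10}v^6w^2$ in $F_1\xi^N$ is $\phi_6\xi^N\ne0$.
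\eproof

Fix such an $N$. Let $Y\in V_\cB^{\otimes n}$ be the symmetric tensor whose image in the polynomial ring is $F$. It is fixed by $S$ and $T$, and $Y_0=1$. Its entries are only rational. However, their sum over any $S_n$-orbit is a coefficient of $F$, hence a non-negative integer. Let $\cO$ be the orbifold of $\cB^{\boxtimes n}$ by $S_n$, with branching matrix $b$. By Eq.~(\ref{orb}),
\begin{equation}\label{z}
z=b^tY\ \hbox{ is a normalised invariant vector of }\cO,\qquad bz=n!\,Y .
\end{equation}

Partition $\{1,\dots,n\}$ into sets $I_0,I_1,I_2,I_3$ of sizes $n-18$, 10, 6 and 2. Let $\varepsilon\in V_\cB^{\otimes n}$ be an elementary tensor with factors $p$ or $q$ on $I_0$, $u$ on $I_1$, $v$ on $I_2$ and $w$ on $I_3$. By Lemma \ref{poly} we can choose the factors on $I_0$ so that $\lan Y,\varepsilon\ran\ne0$.

\subsection{A linear equation for normalised invariants}

The simple currents of $\cB^{\boxtimes n}$ form the group $\cJ$ of subsets $J\subset\{1,\dots,n\}$, where $J$ records the positions of $t_4$. The extension of $\cB$ by $t_4$ is the conformal inclusion $\SU(2)_4\subset\SU(3)_1$, and $\cB$ is the orbifold of $\SU(3)_1$ by charge conjugation. So the extension of $\cB^{\boxtimes n}$ by $\cJ$ is $\cA=\SU(3)_1^{\boxtimes n}$. The fields of $\cA$ are simple currents forming the group $\bbF_3^n$, and two of them are mutually neutral when their scalar product vanishes. The group $\widehat\cJ$ acts on $\bbF_3^n$ by sign changes. Note that
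\begin{equation}\label{signs}
\varphi_J\,\varepsilon=(-1)^{|J\cap(I_2\cup I_3)|}\,\varepsilon,\qquad
N_J\,\varepsilon=(-1)^{|J\cap(I_1\cup I_3)|}\,\varepsilon .
\end{equation}

Let $\cJ_1\subset\cJ$ be the subgroup on which the first sign is $+1$, and $\cJ_0\subset\cJ_1$ the subgroup on which both are. Let $\cD$ and $\cD_1$ be the extensions of $\cB^{\boxtimes n}$ by $\cJ_0$ and $\cJ_1$. We have branching matrices
$$V_\cB^{\otimes n}\ \stackrel{c}{\longrightarrow}\ V_\cD\ \stackrel{c'}{\longrightarrow}\ V_{\cD_1}\ \stackrel{c''}{\longrightarrow}\ V_\cA .$$
The system $\cD$ is an orbifold of $\cA$ by the four-group $B$ generated by the sign changes on $I_2\cup I_3$ and on $I_1\cup I_3$. Also $\cD_1=\SU(3)_1^{\boxtimes(n-8)}\boxtimes\cM$, where $\cM$ is the extension of $\cB^{\boxtimes8}$ by the subsets of even size. The matrix $c''$ is the extension by the current $j$ of $\cM$ which comes from the subsets of odd size.

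Define a linear functional on $V_\cD$ by $\Phi(x)=\lan x,c\varepsilon\ran$. By Eqs.~(\ref{sc}) and (\ref{signs}) we have $c^tc\,\varepsilon=|\cJ_0|\,\varepsilon$, so
\begin{equation}\label{nonzero}
\Phi(cY)=|\cJ_0|\,\lan Y,\varepsilon\ran\ne0 .
\end{equation}

\begin{lemma}\label{linear}
Let $\cE$ be any system and $x$ any normalised invariant vector of $\cD\boxtimes\cE$. Let $\theta\in V_\cD$ be given by $\theta_\mu=x_{\mu,0}$. Then $\Phi(\theta)=0$.
\end{lemma}

\bproof
Suppose first that $\theta_{cJ}\ne0$ for some $J\in\cJ\setminus\cJ_0$. By Lemma \ref{current}, $\theta$ is fixed by the symmetric matrices $N_{cJ}$ and $\varphi_{cJ}$. By Eq.~(\ref{signs}), one of them negates $c\varepsilon$. Hence $\Phi(\theta)=0$.

Now suppose that $\theta_{cJ}=0$ for all such $J$. Then $x'=(c'\otimes1)x$ and $x''=(c''\otimes1)x'$ are again normalised invariant vectors. Put $\theta'=c'\theta$ and $\theta''=c''\theta'$. By Lemma \ref{current} applied to $x''$, the vector $\theta''$ is the indicator function of a self-orthogonal subspace $L\subset\bbF_3^n$. By Eq.~(\ref{orb}), $L$ is stable under $B$.

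The group $B$ acts on the four blocks $\bbF_3^{I_k}$ by four distinct characters. So $L=L_0\oplus L_1\oplus L_2\oplus L_3$ with $L_k\subset\bbF_3^{I_k}$. Self-orthogonality gives $|L_2|\le27$. It also gives $L_3=0$, since $-1$ is not a square in $\bbF_3$. With $L'=L_0\oplus L_1$, Eq.~(\ref{sc}) yields
\begin{equation}\label{neutral}
\sum_{\varphi_j(\mu)=1}d_\mu\theta'_\mu=|L|\le27\,|L'| .
\end{equation}
Since $(S\otimes1)x'=(1\otimes\bar S)x'$, we have
$$S_{0,0}\sum_\mu\varphi_j(\mu)\,d_\mu\theta'_\mu=(S\theta')_j=\sum_\alpha S_{0,\alpha}\,x'_{j,\alpha}\ge0 .$$
So the sum of $d_\mu\theta'_\mu$ over the fields charged for $j$ is also at most $27|L'|$.

Suppose that $\supp\theta'$ contains a field charged for $j$. For $\la\in L'$ we have $\theta'_{(\la,0)}+\theta'_{(\la,j)}=\theta''_{(\la,0)}=1$. By Lemma \ref{current} applied to $x'$, the support of $\theta'$ is stable under one of the currents $(\la,0)$ and $(\la,j)$. These currents are neutral for $j$ and translate the first factor of $\cD_1$ by $\la$. So $\supp\theta'$ contains at least $|L'|$ charged fields.

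A charged field of $\cM$ comes from a field of $\cB^{\boxtimes8}$ whose eight entries all lie in $\{t_1,t_3\}$. The currents act freely on such fields, so by Eq.~(\ref{sc}) they remain irreducible in $\cM$, with dimension $(\sqrt3)^8=81$. The charged fields therefore contribute at least $81|L'|$, a contradiction.

Thus $\theta'$ is supported on fields neutral for $j$. On the other hand, by Eq.~(\ref{signs}), every field $\mu$ in the support of $c\varepsilon$ is neutral for $\cJ_1$ and charged for the rest of $\cJ$. Then $c'\mu$ is a non-zero sum of fields charged for $j$, which forces $\theta_\mu=0$. Hence $\Phi(\theta)=0$.
\eproof

\subsection{The products}

\begin{theorem}\label{span}
There is a braided system with normalised modular invariants $Z_a$ and $Z_b$, where $Z_a$ is sufferable, such that neither $Z_aZ_b^t$ nor $Z_bZ_b^t$ is a complex linear combination of normalised modular invariants.
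\end{theorem}

\bproof
The coupling matrix $W=cb:V_\cO\to V_\cD$ is normalised and sufferable. By Eqs.~(\ref{z}) and (\ref{nonzero}), $\Phi(Wz)\ne0$.

Let $\cE$ be the orbifold of $\cO\boxtimes\cO$ by the exchange of the two factors, with branching matrix $b_2$. For a normalised invariant vector $x$ of $\cO$ put
$$W_x=(W\otimes x^t)\,b_2:V_\cE\to V_\cD .$$
This coupling matrix is normalised, and it is sufferable if $x$ is. By Eq.~(\ref{orb}), $b_2b_2^t$ is the identity plus the exchange. Therefore
\begin{equation}\label{flip}
W_xW_z^t=\lan x,z\ran\,WW^t+(Wz)(Wx)^t .
\end{equation}

Since 4 divides $n$, there is a self-dual subspace of $\bbF_3^n$, and it gives a normalised sufferable vector of $\cA$. Applying transposed branching matrices, we obtain a normalised sufferable vector $\ell$ of $\cD$, and then $\ell'=W^t\ell$ of $\cO$ and $r=b_2^t(\ell'\otimes\ell')$ of $\cE$. Define a normalised modular invariant $Z_x$ of $\cD\boxtimes\cE$ by
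$$(Z_x)_{(\mu,\alpha),(\nu,\beta)}=(W_x)_{\mu,\beta}\;r_\alpha\,\ell_\nu .$$
It is sufferable if $x$ is, and $Z_xZ_z^t=\lan\ell,\ell\ran\,W_xW_z^t\otimes rr^t$. We take $Z_a=Z_{\ell'}$ and $Z_b=Z_z$.

Consider the linear functional
$$\Psi(Z)=\sum_\mu(c\varepsilon)_\mu\,Z_{(\mu,0),(0,0)} .$$
By Lemma \ref{linear}, applied with the system $\cE\boxtimes\cD^\opp\boxtimes\cE^\opp$, it vanishes on every normalised modular invariant of $\cD\boxtimes\cE$. The matrix $WW^t$ is a sum of normalised invariants by Theorem \ref{EP}, so the same lemma shows that $\Phi$ vanishes on its vacuum column. Eq.~(\ref{flip}) now gives
$$\Psi(Z_xZ_z^t)=\lan\ell,\ell\ran\,(Wx)_0\,\Phi(Wz)\ne0$$
for both $x=\ell'$ and $x=z$.
\eproof

\begin{corollary}
The normalised modular invariants of a braided system need not span a subalgebra of the commutant of $S$ and $T$. They need not even span a module over the fusion rule algebra of the sufferable invariants.
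\end{corollary}

\end{document}
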